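\documentclass[review]{elsarticle}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\biboptions{authoryear}

\newcommand{\tA}{\mathsf{A}}
\newcommand{\tAC}{\mathsf{AC}}
\newcommand{\tCA}{\mathsf{CA}}
\newcommand{\tC}{\mathsf{C}}

\begin{document}

\begin{frontmatter}

\title{The pessimist's limit in one-sided matching:\\ strategy-proofness and efficiency guarantee only half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When school seats or dwellings are allotted by lottery, a risk-averse decision maker cares about the number of agents who are assigned in the least fortunate draw. Every ex-post (Pareto-)efficient matching assigns at least half of the maximum possible number of agents. We prove that no strategy-proof mechanism that draws ex-post efficient matchings can guarantee more, however large the market, although each of the two properties on its own allows a fraction $1-1/e$. The result needs no fairness assumption. It holds with only three objects, and also with unit capacities and preference lists of length three. We derive it from a rigidity theorem: on an infinite class of instances, every anonymous, strategy-proof and ex-post non-wasteful mechanism leaves a designated object unassigned with exactly the same probability as Random Serial Dictatorship. The rigidity theorem also yields linear lower bounds on the worst-case average rank and unpopularity margin, and it raises the known lower bound on the waste of fair strategy-proof mechanisms from $1/4$ to $1/e$ in large markets. Lastly, we show that an exponentially small violation of strategy-proofness or efficiency is necessary, and sufficient, to pass the barrier of one half.
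\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}
We consider the allocation of indivisible \textit{objects} to \textit{agents} who each need one object and who rank the objects that they find acceptable. School choice and social housing are the standard examples. Because prices are ruled out, such allocations are typically made by lottery. A mechanism turns the reported preferences into a \textit{probabilistic assignment}, this assignment is \textit{decomposed} into a lottery over matchings, and a single matching is drawn.

The decision maker has to live with that single draw. \cite{demeulemeester2023} therefore proposed to maximize the number of agents who are assigned in the worst draw, subject to two requirements. The mechanism should remain \textit{strategy-proof}, so that no agent gains by misreporting, and every matching that can be drawn should be \textit{ex-post (Pareto-)efficient}. They kept the probabilistic assignment fixed and optimized its decomposition. For the \textit{Probabilistic Serial} (PS) mechanism of \cite{bogomolnaia2001}, which can be manipulated, they showed that every draw can be made to reach the expected number of assigned agents, rounded down. For \textit{Random Serial Dictatorship} (RSD) \citep{abdulkadiroglu1998}, which is strategy-proof, they gave instances in which every ex-post efficient decomposition risks assigning only about half of that number.

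This leaves open whether the fault lies with RSD or with the two requirements. Any ex-post efficient matching assigns at least half of the maximum possible number of agents \citep{abraham2004}. In expectation, both RSD and PS assign a fraction $1-1/e$ of the maximum \citep{bhalgat2011,bogomolnaia2015,krysta2019}, the bound that \cite{karp1990} obtained for online matching. Is there a strategy-proof and ex-post efficient mechanism that secures a fraction above one half in \emph{every} draw?

Earlier results do not decide this question, and some of them give reason for hope. RSD is not the only fair mechanism that meets the two requirements \citep{basteck2025,benzaquen2026}, and \cite{erdil2014} constructed a strategy-proof mechanism that dominates RSD by assigning more agents. In the other direction, \cite{krysta2019} observed that deterministic strategy-proof mechanisms cannot beat one half on an instance with two agents. Such an instance does not exclude a guarantee of, say, $60\%$ of the maximum minus a constant. Placing many copies of it side by side does not help either, because a mechanism may correlate its decisions across the copies (Example~\ref{ex:copies}).

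The work closest to our method concerns \textit{waste}. \cite{martini2016} proved that every strategy-proof mechanism that treats equals equally sometimes leaves an object unassigned with positive probability while an agent would like to have more of it. \cite{basteck2026} recently quantified this. For ex-post efficient mechanisms with at least four agents and three objects, they proved a lower bound of $1/4$ on the wasted share of an object, and showed that RSD attains it when there are three objects. These results concern the loss of a fraction of one object. They do not force a draw in which many agents lose at once.

Our main contribution is a negative answer to the question above. For every strategy-proof and ex-post efficient mechanism and every $k$, there is an instance in which all $2k$ agents can be assigned, but in which every ex-post efficient decomposition contains a matching that assigns only $k$ of them (Theorem~\ref{th:half}). Hence, all such mechanisms have the same worst-case guarantee as a serial dictatorship with a fixed order. We assume neither fairness nor non-bossiness, and the mechanism need not be a lottery over deterministic strategy-proof mechanisms.

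The reason is a rigidity theorem (Theorem~\ref{th:rigid}). On a class of instances that we call \textit{contests}, the two requirements and anonymity determine the probability that a designated object stays unassigned, even when this probability is exponentially small. The class contains the very instances that \cite{demeulemeester2023} used against RSD. The proof forms a signed sum over exponentially many preference profiles in which the assignment probabilities of each agent cancel. Cancellation by alternating sums is a classical tool in the study of budget balance \citep{walker1980}. What we add is a weighting that balances two different kinds of objects against each other, and a product construction that forces many independent groups of agents to be unlucky together.

The same theorem rules out good worst-case guarantees for the average rank and for the unpopularity margin, and it improves the bound of \cite{basteck2026} from $1/4$ to $1/e$ in large markets. We also determine, up to the constant in the exponent, how far the requirements must be relaxed to escape the impossibility.

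Section~\ref{sec:prelim} introduces the model, and Section~\ref{sec:maximin} defines the guarantee of a mechanism. Section~\ref{sec:theory} proves the rigidity theorem and the impossibility result. Section~\ref{sec:ext} treats other measures and relaxed requirements, and Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}
\label{sec:prelim}
We largely adopt the notation of \cite{demeulemeester2023}. A \textit{market} $(N,O,q)$ consists of finite sets $N$ of agents and $O$ of objects, and an integer capacity $q_j\geq 1$ for each $j\in O$. An \textit{instance} $I=(N,O,>,q)$ adds, for each agent~$i$, a strict order $>_i$ over the objects and the outside option~$\varnothing$. The objects that she prefers to $\varnothing$ are \textit{acceptable}, and her \textit{list} contains these objects from best to worst. In the instances that we construct, unacceptable objects follow one fixed order, so that a list determines a preference.

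A \textit{probabilistic assignment} is a non-negative matrix $X=[x_{ij}]$ in which the row of each agent sums to at most one and the column of each object~$j$ to at most~$q_j$. If its entries are integer, it is a \textit{matching}. We write $\mu(X)=\sum_{i,j}x_{ij}$ for the expected number of assigned agents.

\subsection{Decomposing probabilistic assignments}
A matching is \textit{ex-post efficient} if no other matching makes some agent better off and no agent worse off. It is \textit{non-wasteful} if it assigns only acceptable objects and no agent prefers an object with unused capacity to what she receives. Ex-post efficient matchings are non-wasteful.

Let $p^+(I)$ be the largest number of agents that can be assigned to acceptable objects. This number is attained by an ex-post efficient matching, and every ex-post efficient matching assigns at least $p^+(I)/2$ agents \citep{abraham2004}.

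A \textit{decomposition} of $X$ expresses $X$ as a convex combination of matchings. If $X$ has a decomposition over ex-post efficient matchings, then $z(X)$ denotes the largest integer $k$ for which it has one in which every matching assigns at least $k$ agents.

\subsection{Mechanisms and their properties}
A \textit{mechanism} $\psi$ returns a probabilistic assignment $X^{\psi(I)}$ for each instance~$I$. It is \textit{ex-post efficient}, resp.\ \textit{ex-post non-wasteful}, if $X^{\psi(I)}$ always has a decomposition over matchings with that property. It \textit{treats equals equally} if agents with the same preference receive the same row. It is \textit{anonymous} if permuting the agents' preferences permutes the rows in the same way, which implies equal treatment of equals.

\begin{definition}
A mechanism is \textit{strategy-proof} if, for every agent~$i$, every $j\in O\cup\{\varnothing\}$ and all reports of the other agents, the probability that $i$ receives $j$ or something better according to $>_i$ is maximized by reporting~$>_i$.
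\end{definition}

Our impossibility results use only the following well-known consequence \citep[cf.][]{mennle2021}. It follows by letting each of the two lists in turn be the true one.

\begin{lemma}
\label{lem:inv}
Suppose that two lists both start with the objects of a set $U$, possibly in different orders. Under a strategy-proof mechanism, and for fixed reports of the others, an agent receives an object from $U$ with the same probability under both lists.
\end{lemma}

A \textit{serial dictatorship} lets the agents pick their best remaining option in a fixed order. It is strategy-proof and ex-post efficient, and so is RSD, which draws the order uniformly at random. Under PS, all agents consume their best remaining acceptable object simultaneously and at unit speed during one unit of time. We will use the following known results.

\begin{proposition}
\label{prop:known}
\begin{enumerate}[label=(\roman*)]
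\item Every $X$ has a decomposition in which each matching assigns $\lfloor\mu(X)\rfloor$ or $\lceil\mu(X)\rceil$ agents. If $X$ is returned by PS, these matchings are ex-post efficient \citep[][Theorems~1 and~2, building on \citealp{budish2013}]{demeulemeester2023}.
\item If $X$ is returned by RSD \citep{krysta2019} or by PS \citep{bogomolnaia2015} in instance $I$, then $\mu(X)\geq(1-1/e)\,p^+(I)$.
\end{enumerate}
\end{proposition}

Part~(ii) carries over from unit to general capacities by splitting each object into copies that are ranked consecutively.

\section{Maximin mechanisms}
\label{sec:maximin}
We now let the decision maker choose the mechanism as well as the decomposition.

\begin{definition}
The \textit{guarantee} of an ex-post efficient mechanism $\psi$ is the function
\[
Z^\psi(p)=\min\bigl\{z(X^{\psi(I)}) : p^+(I)=p\bigr\},\qquad p=1,2,\ldots
\]
\end{definition}

Every ex-post efficient mechanism satisfies $Z^\psi(p)\geq\lceil p/2\rceil$. By Proposition~\ref{prop:known}, giving up either requirement allows much more. Without strategy-proofness, PS guarantees $\lfloor(1-1/e)p\rfloor$ agents. Without ex-post efficiency, a suitable decomposition of the RSD assignment guarantees the same number. The next two examples show why it is not evident that combining the requirements should destroy this guarantee.

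\begin{example}
\label{ex:copies}
Take an even number $k$ of pairs of agents, and unit capacities. In pair~$g$, a flexible agent has list $(a_g,b_g)$ and an inflexible agent has list $(a_g)$, so that $p^+=2k$. If every flexible agent obtains her first choice, only $k$ agents are assigned, and the usual implementation of RSD produces this matching with probability~$2^{-k}$. The risk is easily removed, however. Let a single coin decide whether the flexible agents win in the first $k/2$ pairs and lose in the others, or the other way around. This is an ex-post efficient decomposition of the RSD assignment that always assigns $3k/2$ agents.
\end{example}

\begin{example}
\label{ex:Ik}
The instance $I_k$ of \citet[][Theorem~4]{demeulemeester2023} has $k^2$ agents, with $k\geq2$, an object $o_1$ of capacity~$k$, and objects $o_2,\ldots,o_{k+1}$ of unit capacity. There are $k$ agents with list $(o_1,o_2,\ldots,o_{k+1})$, and the others have list $(o_1)$. RSD leaves $o_2$ unassigned with probability $\binom{k^2}{k}^{-1}$, and a non-wasteful matching that does so assigns only $k$ agents. No decomposition can remove this risk, but another mechanism can: PS allows a decomposition that always assigns $2k-1$ agents. Moreover, PS is strategy-proof as long as all agents rank the objects in the same order and only choose where to end their lists \citep{bogomolnaia2002}, as is the case in~$I_k$.
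\end{example}

An impossibility proof must therefore show that a rare event cannot be eliminated by \emph{any} change to the assignment probabilities, and it must use profiles in which the agents disagree about the order of the objects.

\section{The guarantee of strategy-proof mechanisms: theoretical results}
\label{sec:theory}
Section~\ref{subsec:contests} states the rigidity theorem, which we prove in Sections~\ref{subsec:one} and~\ref{subsec:many}. Section~\ref{subsec:half} derives the optimal guarantee from it.

\subsection{Contests}
\label{subsec:contests}
In a contest, each group of agents competes for its own set of favorite objects. One further object, shared by all groups, is the next choice of some of the agents. It stays unassigned only if all of these agents win.

\begin{definition}
A \textit{contest} in a market $(N,O,q)$ consists of
\begin{enumerate}[label=(\roman*)]
\item an object $c$ with $q_c=1$, the \textit{sentinel};
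\item disjoint non-empty sets $A_1,\ldots,A_m\subseteq O\setminus\{c\}$, the \textit{tiers}, with total capacities $\kappa_g=\sum_{j\in A_g}q_j$;
\item disjoint sets $G_1,\ldots,G_m\subseteq N$, the \textit{groups}, with sizes $n_g>\kappa_g$.
\end{enumerate}
The remaining objects are \textit{ordinary}, and the remaining agents are \textit{bystanders}.
\end{definition}

For a member of group $G_g$, we distinguish four types of lists:
\begin{center}
\begin{tabular}{ll}
type $\tA$: & all objects of $A_g$, followed by any ordinary objects;\\
type $\tAC$: & all objects of $A_g$, then $c$, followed by any ordinary objects;\\
type $\tCA$: & $c$, followed by all objects of $A_g$;\\
type $\tC$: & only $c$.
\end{tabular}
\end{center}
The order within the tier is arbitrary, and so are the selection and the order of the ordinary objects, which may be absent. Fix one list of each type for every group member, and a list of ordinary objects for every bystander. These lists may differ from agent to agent. For a set $S$ of group members, let $I_S$ be the instance in which the agents in $S$ submit their list of type $\tAC$ and all other group members submit their list of type~$\tA$. Finally, let
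\[
w^\psi(I)=1-\sum_{i\in N}x^{\psi(I)}_{ic}
\]
be the probability that the sentinel stays unassigned. This probability is the same in every decomposition.

\begin{theorem}
\label{th:rigid}
Let $\psi$ be strategy-proof and ex-post non-wasteful. Consider a contest and integers $0\leq r_g\leq\kappa_g$, and let $\mathcal{S}$ be the family of all sets $S$ of group members with $|S\cap G_g|=r_g$ for every~$g$. Then
\begin{equation}
\label{eq:rigid}
\sum_{S\in\mathcal{S}}w^\psi(I_S)=\prod_{g=1}^m\binom{\kappa_g}{r_g}.
\end{equation}
If $\psi$ is also anonymous, then every $S\in\mathcal{S}$ satisfies
\begin{equation}
\label{eq:anon}
w^\psi(I_S)=\prod_{g=1}^m\binom{\kappa_g}{r_g}\Big/\binom{n_g}{r_g}.
\end{equation}
\end{theorem}

Since RSD is one such mechanism, all anonymous mechanisms in the theorem agree with RSD on $w^\psi(I_S)$. Some restriction on the instances is needed for a statement of this kind, because the mechanism of \cite{erdil2014} assigns more agents than RSD in certain instances.

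\subsection{An identity for one group}
\label{subsec:one}
Consider one group $G$ of size $n$, whose tier $A$ has capacity $\kappa<n$. A \textit{state} $s\in\{\tA,\tAC,\tCA,\tC\}^G$ specifies which list each member submits. Fix the lists of all agents outside $G$ in any way such that none of them accepts an object of~$A$. They may accept the sentinel. For $i\in G$, let $\alpha_i(s)$ be her probability of receiving an object of $A$, and $\gamma_i(s)$ her probability of receiving~$c$. Write $\alpha(s)=\sum_{i\in G}\alpha_i(s)$ and $\gamma(s)=\sum_{i\in G}\gamma_i(s)$.

For $0\leq r\leq\kappa$, let $R_r$ be the set of states with $r$ agents of type $\tAC$ and $n-r$ agents of type~$\tA$. We call the states in $R_0\cup\dots\cup R_\kappa$ \textit{risky}, and all other states \textit{safe}. In a safe state, every non-wasteful matching assigns the sentinel, possibly to an agent outside~$G$. Indeed, either some member of $G$ ranks $c$ first, or more than $\kappa$ members are of type $\tAC$, in which case one of them misses the tier.

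The next lemma expresses the group's share of the sentinel in risky states by its share in safe states, with coefficients that do not depend on the mechanism.

\begin{lemma}
\label{lem:group}
For every $0\leq r\leq\kappa$ there are real numbers $\lambda_r(s)$, indexed by the safe states and depending only on $n$ and $\kappa$, such that
\[
\sum_{s\in R_r}\gamma(s)=\sum_{s\text{ safe}}\lambda_r(s)\,\gamma(s)
\]
for every strategy-proof and ex-post non-wasteful mechanism, and for all lists of the agents outside $G$ that contain no object of~$A$.
\end{lemma}

\begin{proof}
Let $t$ be an indeterminate, and give the four types the weights
\[
\omega(\tA)=t,\qquad\omega(\tAC)=1,\qquad\omega(\tCA)=-(1+t),\qquad\omega(\tC)=t.
\]
The weight of a state is $\omega(s)=\prod_{i\in G}\omega(s_i)$.

\medskip
\noindent\textit{Step 1: strategy-proofness.} Fix an agent $i\in G$ and the types of the other members. Apply Lemma~\ref{lem:inv} to the sets $A$, $\{c\}$ and $A\cup\{c\}$, and recall that unacceptable objects are never assigned. It follows that there are numbers $u$, $v$ and $f$ for which the probabilities of agent $i$, as a function of her type, are
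\[
\begin{array}{c|cccc}
&\tA&\tAC&\tCA&\tC\\\hline
\alpha_i&u&u&f-v&0\\
\gamma_i&0&f-u&v&v
\end{array}
\]
With the weights $\omega$, the first row sums to $(1+t)(u+v-f)$ and the second row sums to $f-u-v$. The weighted sum of $\alpha_i+(1+t)\gamma_i$ over the four types of agent $i$ is therefore zero. Multiplying by the weights of the other members, and summing over their types and over $i$, gives
\begin{equation}
\label{eq:step1}
\sum_s\omega(s)\bigl(\alpha(s)+(1+t)\gamma(s)\bigr)=0.
\end{equation}

\noindent\textit{Step 2: non-wastefulness.} Call a member \textit{active} in $s$ if she is not of type~$\tC$, and let $\ell(s)$ be the number of active members. Only these agents accept objects of~$A$. If a non-wasteful matching leaves a seat in $A$ unused, then every active member either holds an object of $A$, or is of type $\tCA$ and holds~$c$. We distinguish two cases.

If $\ell(s)>\kappa$, an unused seat would imply that at least $\ell(s)-1\geq\kappa$ agents hold an object of $A$, because $c$ has unit capacity. This is a contradiction, so $\alpha(s)=\kappa$.

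If $\ell(s)\leq\kappa$, a seat in $A$ is unused whenever some active member misses the tier. Hence, members of type $\tA$ or $\tAC$ always receive an object of $A$, and members of type $\tCA$ do so exactly when they do not receive~$c$. Writing $\beta(s)=\sum_{i:s_i=\tCA}\gamma_i(s)$, we obtain
\begin{equation}
\label{eq:low}
\alpha(s)=\ell(s)-\beta(s)\qquad\text{and}\qquad\gamma(s)=\beta(s)+\sum_{i:s_i=\tC}\gamma_i(s).
\end{equation}

Now observe that $\omega(\tA)+\omega(\tAC)+\omega(\tCA)=0$. The states with a given non-empty set of active members therefore have total weight zero, which implies $\sum_s\omega(s)\min\{\ell(s),\kappa\}=0$. Substituting both cases into~\eqref{eq:step1} yields
\begin{equation}
\label{eq:step2}
(1+t)\sum_s\omega(s)\gamma(s)=\sum_{s:\,\ell(s)\leq\kappa}\omega(s)\beta(s).
\end{equation}

\noindent\textit{Step 3: eliminating $\beta$.} Fix a set $U\subseteq G$ with $|U|\leq\kappa$, and a type $\tA$ or $\tAC$ for each agent in~$U$. For $0\leq h\leq\kappa-|U|$, let $T_h$ be the set of states in which the agents in $U$ have these types, $h$ other members have type $\tCA$, and the rest have type~$\tC$. Over all choices, these sets partition the states with $\ell(s)\leq\kappa$. The weight $\omega$ is constant on $T_h$, and all states in $T_h$ are safe because $n>\kappa$ leaves at least one member of type~$\tC$. Put
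\[
B_h=\sum_{s\in T_h}\beta(s)\qquad\text{and}\qquad D_h=\sum_{s\in T_h}\gamma(s).
\]
Let $h<\kappa-|U|$. By~\eqref{eq:low}, $D_h-B_h$ is the sum of $\gamma_i(s)$ over all pairs $(s,i)$ with $s\in T_h$ and $s_i=\tC$. Changing the type of $i$ from $\tC$ to $\tCA$ maps these pairs bijectively to the pairs $(s',i)$ with $s'\in T_{h+1}$ and $s'_i=\tCA$. By the table in Step~1, this change does not affect~$\gamma_i$. Thus $B_{h+1}=D_h-B_h$. Since $B_0=0$, we get
\[
B_h=D_{h-1}-D_{h-2}+\dots+(-1)^{h-1}D_0.
\]
The right-hand side of~\eqref{eq:step2} is therefore a linear combination of the values $\gamma(s)$ in safe states, whose coefficients are polynomials in $t$ that depend only on $n$ and~$\kappa$.

\medskip
\noindent\textit{Step 4: comparing coefficients.} Every state in $R_r$ has weight $t^{n-r}$. Moving the safe states in~\eqref{eq:step2} to the right-hand side, we obtain
\[
(1+t)\sum_{r=0}^{\kappa}t^{n-r}\sum_{s\in R_r}\gamma(s)=\sum_{s\text{ safe}}\pi_s(t)\,\gamma(s),
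\]
for polynomials $\pi_s$ that depend only on $n$ and~$\kappa$. Divide by $1+t$ and compare the coefficients of $t^{n-r}$. The lemma follows, with $\lambda_r(s)$ equal to the coefficient of $t^{n-r}$ in the power series $\pi_s(t)/(1+t)$.
\end{proof}

\subsection{Combining the groups}
\label{subsec:many}
Lemma~\ref{lem:group} holds whatever the other groups report. This allows us to multiply the identities of the different groups, without assuming that the mechanism treats the groups independently.

\begin{proof}[Proof of Theorem~\ref{th:rigid}]
For each group $g$, define a function $\nu_g$ on its states. It equals $1$ on $R_{r_g}$, it equals $-\lambda_{r_g}(s)$ on each safe state $s$, and it is zero on the remaining states. A vector $\mathbf{s}=(s^1,\ldots,s^m)$ of states, one for each group, determines an instance $I(\mathbf{s})$. Let $\gamma^g(\mathbf{s})$ be the probability that a member of $G_g$ receives $c$ in this instance, and let $\nu(\mathbf{s})=\prod_g\nu_g(s^g)$.

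Fix $g$. For each choice of the states of the other groups, Lemma~\ref{lem:group} gives $\sum_{s^g}\nu_g(s^g)\gamma^g(\mathbf{s})=0$. Hence $\sum_{\mathbf{s}}\nu(\mathbf{s})\gamma^g(\mathbf{s})=0$. Bystanders do not accept $c$, so $\sum_g\gamma^g(\mathbf{s})=1-w^\psi(I(\mathbf{s}))$, and summing over $g$ yields
\[
\sum_{\mathbf{s}}\nu(\mathbf{s})\,w^\psi(I(\mathbf{s}))=\sum_{\mathbf{s}}\nu(\mathbf{s}).
\]
On the left, a term vanishes as soon as one group is in a safe state. The only terms that can remain have $s^g\in R_{r_g}$ for all $g$, and for these $\nu(\mathbf{s})=1$. The left-hand side thus equals $\sum_{S\in\mathcal{S}}w^\psi(I_S)$.

The right-hand side does not depend on $\psi$, so we may evaluate it using a serial dictatorship. In $I_S$, this mechanism gives the tier $A_g$ to the first $\kappa_g$ members of $G_g$ in its order. It leaves $c$ unassigned if and only if $S\cap G_g$ is contained in this set of $\kappa_g$ agents for every~$g$. Counting such sets $S$ proves~\eqref{eq:rigid}.

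Now let $\psi$ be anonymous, fix $S\in\mathcal{S}$, and denote the right-hand side of~\eqref{eq:anon} by~$\theta$. If all members of a group have the same four lists, then all terms in~\eqref{eq:rigid} are equal and we are done. In general, we draw the lists at random. For each group $g$, take probability vectors $\mathbf{u}^g$ on $S\cap G_g$ and $\mathbf{v}^g$ on $G_g\setminus S$. Independently for each member of $G_g$, replace her list of type $\tAC$ by that of an agent drawn from $\mathbf{u}^g$, and her list of type $\tA$ by that of an agent drawn from~$\mathbf{v}^g$. If $r_g=0$, we omit $\mathbf{u}^g$ and the first replacement.

Equation~\eqref{eq:rigid} holds for every outcome of these draws, and by anonymity all its terms have the same expectation. Hence, the expectation of $w^\psi-\theta$ in the term for $S$ is zero. Written as a sum over the draws of the lists that are submitted in this term, the expectation is a polynomial that is homogeneous of degree $r_g$ in $\mathbf{u}^g$ and of degree $n_g-r_g$ in $\mathbf{v}^g$. It vanishes for all probability vectors, and therefore identically. The monomial that contains every variable exactly once corresponds to permuting the lists of the original instance $I_S$. By anonymity, its coefficient is $(w^\psi(I_S)-\theta)\prod_g r_g!\,(n_g-r_g)!$, which proves~\eqref{eq:anon}.
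\end{proof}

\subsection{The optimal guarantee}
\label{subsec:half}
We can now prove our main result.

\begin{theorem}
\label{th:half}
Let $k\geq1$, and consider a market with $2k$ agents and either
\begin{enumerate}[label=(\roman*)]
\item three objects with capacities $k$, $1$ and $k$, or
\item $2k$ objects of unit capacity.
\end{enumerate}
For every strategy-proof and ex-post efficient mechanism $\psi$ on this market, there is an instance $I$ with
\[
p^+(I)=2k\qquad\text{and}\qquad z(X^{\psi(I)})=k.
\]
In every decomposition of $X^{\psi(I)}$ over non-wasteful matchings, the matchings that assign exactly $k$ agents have total weight at least $\binom{2k}{k}^{-1}$ in case~(i), and at least $2^{-k}$ in case~(ii). This last statement also holds if $\psi$ is merely ex-post non-wasteful, and if it only admits lists of length at most three.
\end{theorem}

\begin{proof}
In case~(i), call the objects $a$, $c$ and $b$, respectively. Let all agents form one group with tier $\{a\}$, and put $r_1=\kappa_1=k$. The lists of type $\tA$ and $\tAC$ are $(a)$ and $(a,c,b)$.

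In case~(ii), call the objects $a_1,\ldots,a_k$, $c$ and $b_2,\ldots,b_k$. Split the agents into $k$ pairs, give pair $g$ the tier $\{a_g\}$, and put $r_g=\kappa_g=1$. The list of type $\tA$ is $(a_g)$. The list of type $\tAC$ is $(a_1,c)$ in the first pair and $(a_g,c,b_g)$ in the other pairs.

In both cases, all four types of lists have length at most three, and the right-hand side of~\eqref{eq:rigid} equals one. The family $\mathcal{S}$ has $\binom{2k}{k}$ members in case~(i) and $2^k$ members in case~(ii). Hence, there is a set $S\in\mathcal{S}$ with $w^\psi(I_S)\geq1/|\mathcal{S}|$.

All agents can be assigned in $I_S$, by giving the tiers to the $k$ agents outside $S$ and the other objects to the $k$ agents in~$S$. Thus $p^+(I_S)=2k$. In a non-wasteful matching that leaves $c$ unassigned, however, every agent in $S$ holds an object of her tier. These agents fill the tiers, and the agents outside $S$ accept nothing else, so exactly $k$ agents are assigned. Such matchings have total weight $w^\psi(I_S)>0$ in every decomposition over non-wasteful matchings. For an ex-post efficient mechanism, this gives $z(X^{\psi(I_S)})\leq k$, and the reverse inequality holds because $p^+(I_S)=2k$.
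\end{proof}

\begin{corollary}
\label{cor:guarantee}
Every strategy-proof and ex-post efficient mechanism $\psi$ has guarantee $Z^\psi(p)=\lceil p/2\rceil$ for all $p\geq1$.
\end{corollary}

\begin{proof}
The case $p=1$ is trivial, and Theorem~\ref{th:half} covers even~$p$. For $p=2k+1$, add to the contest in its proof a bystander and an ordinary object that only she accepts. Then $p^+(I_S)=2k+1$, while a non-wasteful matching that leaves $c$ unassigned assigns $k+1$ agents.
\end{proof}

If the mechanism is fair, its worst case can also be compared with its own expected performance. We first record the probability with which an agent wins in her group.

\begin{lemma}
\label{lem:ete}
Let $\psi$ be strategy-proof and ex-post non-wasteful, and let it treat equals equally. If all members of $G_g$ have the same list of type $\tA$, then in every instance $I_S$ each of them receives an object of $A_g$ with probability $\kappa_g/n_g$.
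\end{lemma}

\begin{proof}
We use induction on $|S\cap G_g|$. A member in $S$ obtains the tier with the same probability as when she submits her list of type $\tA$ (Lemma~\ref{lem:inv}), and this probability is $\kappa_g/n_g$ by the induction hypothesis. The tier is always filled, and the members outside $S$ share the remainder equally.
\end{proof}

\cite{demeulemeester2023} proved the following statement for RSD. It turns out to hold for every mechanism that shares the three basic properties of RSD.

\begin{theorem}
\label{th:Ik}
Let $\psi$ be strategy-proof and ex-post efficient, and let it treat equals equally. For every $k\geq2$, the agents of the instance $I_k$ in Example~\ref{ex:Ik} can be relabeled such that
\[
z(X^{\psi(I_k)})=k\qquad\text{and}\qquad\mu(X^{\psi(I_k)})=2k-1.
\]
If $\psi$ is anonymous, no relabeling is needed, and every ex-post efficient decomposition assigns only $k$ agents with probability exactly $\binom{k^2}{k}^{-1}$.
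\end{theorem}

\begin{proof}
The relabelings of $I_k$ are the instances $I_S$ of a contest with one group of size $k^2$, tier $\{o_1\}$, sentinel $o_2$, and $r_1=\kappa_1=k$. A non-wasteful matching assigns exactly $k$ agents if $o_2$ is unassigned, and more otherwise. The claims about $z$ and about anonymous mechanisms thus follow from Theorem~\ref{th:rigid}. The $k$ agents in $S$ are always assigned. By Lemma~\ref{lem:ete}, each of the other $k^2-k$ agents is assigned with probability $1/k$, so that $\mu(X^{\psi(I_S)})=2k-1$.
\end{proof}

\section{Other measures and relaxed requirements}
\label{sec:ext}
Theorem~\ref{th:rigid} places no restriction on how the agents rank the ordinary objects. Sections~\ref{subsec:measures} and~\ref{subsec:waste} apply it to other measures, and Section~\ref{subsec:relax} examines how robust Theorem~\ref{th:half} is.

\subsection{Average rank and unpopularity}
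\label{subsec:measures}
Among the alternative worst-case measures suggested by \cite{demeulemeester2023} are the following two. The \textit{average rank} of a matching that assigns all agents is the mean position of their objects in their lists. The \textit{unpopularity margin} of a matching $M$ is the maximum, over all matchings $M'$, of the number of agents who prefer $M'$ to $M$ minus the number who prefer $M$ to~$M'$ \citep{mccutchen2008}. With unit capacities, both measures are at most $|N|$ for every non-wasteful matching for which they are defined. This trivial bound cannot be improved by more than a constant factor, even in instances that have an excellent matching.

\begin{theorem}
\label{th:measures}
For every strategy-proof and ex-post efficient mechanism $\psi$ and every $k\geq1$, there is an instance $I$ with $2k$ agents and unit capacities in which
\begin{enumerate}[label=(\roman*)]
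\item some ex-post efficient matching has average rank below $2$ and unpopularity margin at most $1$;
\item every ex-post efficient decomposition of $X^{\psi(I)}$ contains a matching with average rank $(k+5)/4$ and unpopularity margin at least $k-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider $k$ pairs, where pair $g$ has tier $\{a_g\}$ and $r_g=1$. Its list of type $\tAC$ is $(a_g,c,b_g)$, and its list of type $\tA$ is $(a_g,d_1,\ldots,d_k)$. By Theorem~\ref{th:rigid}, there is a set $S\in\mathcal{S}$ with $w^\psi(I_S)>0$.

For~(i), apply a serial dictatorship in which the agents outside $S$ come first. They receive their first choices, one agent in $S$ receives $c$, and the others receive their third choices. The average rank is $(4k-1)/(2k)$. An agent can only improve by obtaining $a_g$, which makes her partner worse off, or by obtaining~$c$. The unpopularity margin is therefore at most one.

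For~(ii), take a matching in the decomposition that leaves $c$ unassigned. The agents in $S$ hold their first choices and the other agents hold $d_1,\ldots,d_k$, so the average rank is $(k+\sum_{h=1}^k(h+1))/(2k)=(k+5)/4$. Move the holder of $d_h$ to $d_{h-1}$ for each $h\geq2$, the holder of $d_1$ to her first choice, and the agent whom she displaces to~$c$. Then $k$ agents gain and one agent loses.
\end{proof}

\subsection{Waste in expectation}
\label{subsec:waste}
Following \cite{basteck2026}, call a mechanism \textit{$\theta$-object-wasteful} if, in some instance with unit capacities, an object stays unassigned with probability at least $\theta$, while the probabilities of being unassigned of the agents who accept this object sum to at least~$\theta$. A share $\theta$ of the object could then be handed out at nobody's expense. For $k=2$, the next theorem gives their bound of $1/4$ for ex-post efficient mechanisms with four agents and three objects. For larger $k$ the bound is strictly higher, and it tends to~$1/e$.

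\begin{theorem}
\label{th:waste}
Let $k\geq2$. In a market with $k^2$ agents and $k^2-k+1$ objects of unit capacity, every strategy-proof and ex-post non-wasteful mechanism that treats equals equally is $(1-1/k)^k$-object-wasteful.
\end{theorem}

\begin{proof}
Form $k$ groups of $k$ agents, each with a tier of $k-1$ objects that all members rank in the same order, and let the remaining object be the sentinel. Put $r_g=1$. By~\eqref{eq:rigid}, one of the $k^k$ sets $S\in\mathcal{S}$ has $w:=w^\psi(I_S)\geq(k-1)^k/k^k$. By Lemma~\ref{lem:ete}, each of the $k$ agents in $S$ misses her tier with probability $1/k$. Together they receive the sentinel with probability $1-w$. Their probabilities of being unassigned therefore sum to $1-(1-w)=w$.
\end{proof}

\subsection{Relaxing the requirements}
\label{subsec:relax}
The bad draws in Theorem~\ref{th:half} are rare, which suggests that they can be avoided at the price of a small violation of the requirements. To quantify this, we let a mechanism specify its lottery over matchings. We call it \textit{$\varepsilon$-strategy-proof} if misreporting never raises an agent's probability of receiving a given option or something better by more than~$\varepsilon$. The proofs of the following two results are in \ref{app:lower} and \ref{app:upper}.

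\begin{theorem}
\label{th:robust}
Consider a market with $2k$ agents and $2k$ objects of unit capacity. Suppose that in every instance $I$, an $\varepsilon$-strategy-proof mechanism draws, with probability at least $1-\delta$, a non-wasteful matching that assigns more than $p^+(I)-k$ agents. Then
\[
\varepsilon+2\delta\geq\frac{1}{12k\cdot7^{k-1}}.
\]
\end{theorem}

The matching upper bound rests on the concentration of the size of the RSD matching, for which we use the bounded-differences approach that \cite{mihail2024} applied to online matching.

\begin{proposition}
\label{prop:upper}
Consider any market, let $\eta>0$, and put $\delta=\exp(-2\eta^2/|N|)$. There are two mechanisms that assign at least $\lfloor(1-1/e)\,p^+(I)-\eta\rfloor$ agents in every draw and every instance $I$, such that
\begin{enumerate}[label=(\roman*)]
\item the first is $2\delta$-strategy-proof and draws only ex-post efficient matchings;
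\item the second is strategy-proof and draws an ex-post efficient matching with probability at least $1-(1+|N|/\eta)\delta$.
\end{enumerate}
\end{proposition}

For $\eta=|N|/10$ and large $|N|$, both mechanisms always come within less than $|N|/2$ agents of the maximum. The smallest violation of either requirement that allows this is thus $\exp(-\Theta(|N|))$.

\section{Conclusion}
\label{sec:conclusion}
We have determined the best worst-case number of assigned agents that a strategy-proof and ex-post efficient mechanism can guarantee. It is half of the maximum, rounded up, which ex-post efficiency already provides by itself. The weakness that \cite{demeulemeester2023} found in RSD is therefore shared by every mechanism that meets their two requirements. On their own instances, every anonymous such mechanism even draws the bad matching with exactly the same probability as RSD.

A decision maker who wants a better guarantee for all instances has to relax one of the requirements, although an exponentially small relaxation is enough. A decision maker who insists on both can still optimize the decomposition of each individual instance, but cannot promise in advance that this will help.

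Two questions remain open. First, our proof needs one object of unit capacity, and we do not know the best guarantee when every object has many seats. Second, we have studied mechanisms that elicit rankings. Lemma~\ref{lem:inv} does not apply to mechanisms that elicit cardinal utilities, and it would be interesting to know whether these can do better.

\begin{thebibliography}{99}

\bibitem[Abdulkadiro\u{g}lu \& S\"onmez(1998)]{abdulkadiroglu1998}
Abdulkadiro\u{g}lu, A., \& S\"onmez, T. (1998). Random serial dictatorship and the core from random endowments in house allocation problems. \textit{Econometrica}, 66, 689--701.

\bibitem[Abraham et~al.(2004)]{abraham2004}
Abraham, D.~J., Cechl\'arov\'a, K., Manlove, D.~F., \& Mehlhorn, K. (2004). Pareto optimality in house allocation problems. In \textit{International Symposium on Algorithms and Computation} (pp. 3--15). Springer.

\bibitem[Basteck \& Ehlers(2025)]{basteck2025}
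Basteck, C., \& Ehlers, L. (2025). On (constrained) efficiency of strategy-proof random assignment. \textit{Econometrica}, 93.

\bibitem[Basteck \& Ehlers(2026)]{basteck2026}
Basteck, C., \& Ehlers, L. (2026). Strategy-proof and minimally wasteful random assignment. arXiv:2608.27261.

\bibitem[Ben~Zaquen \& Holzman(2026)]{benzaquen2026}
Ben~Zaquen, M., \& Holzman, R. (2026). The domain of RSD characterization by efficiency, symmetry, and strategy-proofness. arXiv:2602.01224.

\bibitem[Bhalgat et~al.(2011)]{bhalgat2011}
Bhalgat, A., Chakrabarty, D., \& Khanna, S. (2011). Social welfare in one-sided matching markets without money. In \textit{APPROX-RANDOM} (pp. 87--98). Springer.

\bibitem[Bogomolnaia \& Moulin(2001)]{bogomolnaia2001}
Bogomolnaia, A., \& Moulin, H. (2001). A new solution to the random assignment problem. \textit{Journal of Economic Theory}, 100, 295--328.

\bibitem[Bogomolnaia \& Moulin(2002)]{bogomolnaia2002}
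Bogomolnaia, A., \& Moulin, H. (2002). A simple random assignment problem with a unique solution. \textit{Economic Theory}, 19, 623--635.

\bibitem[Bogomolnaia \& Moulin(2015)]{bogomolnaia2015}
Bogomolnaia, A., \& Moulin, H. (2015). Size versus fairness in the assignment problem. \textit{Games and Economic Behavior}, 90, 119--127.

\bibitem[Budish et~al.(2013)]{budish2013}
Budish, E., Che, Y.-K., Kojima, F., \& Milgrom, P. (2013). Designing random allocation mechanisms: Theory and applications. \textit{American Economic Review}, 103, 585--623.

\bibitem[Demeulemeester et~al.(2023)]{demeulemeester2023}
Demeulemeester, T., Goossens, D., Hermans, B., \& Leus, R. (2023). A pessimist's approach to one-sided matching. \textit{European Journal of Operational Research}, 305, 1087--1099. arXiv:2101.00579.

\bibitem[Erdil(2014)]{erdil2014}
Erdil, A. (2014). Strategy-proof stochastic assignment. \textit{Journal of Economic Theory}, 151, 146--162.

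\bibitem[Karp et~al.(1990)]{karp1990}
Karp, R.~M., Vazirani, U.~V., \& Vazirani, V.~V. (1990). An optimal algorithm for on-line bipartite matching. In \textit{ACM Symposium on Theory of Computing} (pp. 352--358).

\bibitem[Krysta et~al.(2019)]{krysta2019}
Krysta, P., Manlove, D., Rastegari, B., \& Zhang, J. (2019). Size versus truthfulness in the house allocation problem. \textit{Algorithmica}, 81, 3422--3463.

\bibitem[Martini(2016)]{martini2016}
Martini, G. (2016). Strategy-proof and fair assignment is wasteful. \textit{Games and Economic Behavior}, 98, 172--179.

\bibitem[McCutchen(2008)]{mccutchen2008}
McCutchen, R.~M. (2008). The least-unpopularity-factor and least-unpopularity-margin criteria for matching problems with one-sided preferences. In \textit{Latin American Symposium on Theoretical Informatics} (pp. 593--604). Springer.

\bibitem[McDiarmid(1989)]{mcdiarmid1989}
McDiarmid, C. (1989). On the method of bounded differences. In \textit{Surveys in Combinatorics} (pp. 148--188). Cambridge University Press.

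\bibitem[Mennle \& Seuken(2021)]{mennle2021}
Mennle, T., \& Seuken, S. (2021). Partial strategyproofness: Relaxing strategyproofness for the random assignment problem. \textit{Journal of Economic Theory}, 191, 105144.

\bibitem[Mihail \& Tr\"obst(2024)]{mihail2024}
Mihail, M., \& Tr\"obst, T. (2024). Online matching with high probability. In \textit{International Symposium on Algorithmic Game Theory}. Springer.

\bibitem[Walker(1980)]{walker1980}
Walker, M. (1980). On the nonexistence of a dominant strategy mechanism for making optimal public decisions. \textit{Econometrica}, 48, 1521--1540.

\end{thebibliography}

\appendix
\section{Proof of Theorem~\ref{th:robust}}
\label{app:lower}
We may assume that $\delta<1$. In each instance, condition the lottery on the event that the matching is non-wasteful and assigns more than $p^+(I)-k$ agents. This changes every probability by at most~$\delta$. The resulting mechanism $\psi$ is $\varepsilon'$-strategy-proof with $\varepsilon'=\varepsilon+2\delta$, so Lemma~\ref{lem:inv} holds for it up to an error of~$\varepsilon'$.

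Use the contest from case~(ii) of Theorem~\ref{th:half}. Consider one pair $\{i,j\}$ with tier $\{a_g\}$, and fix the states of the other pairs. We write the type of $i$ first, put $\varphi_i=\alpha_i+\gamma_i$, and use $\approx$ for an equality up to an error of~$\varepsilon'$. Then
\begin{align*}
\alpha_i(\tAC,\tA)&\approx\alpha_i(\tA,\tA),&\alpha_j(\tCA,\tA)&\approx\alpha_j(\tCA,\tAC),\\
\varphi_i(\tAC,\tA)&\approx\varphi_i(\tCA,\tA),&\varphi_i(\tCA,\tAC)&\approx\varphi_i(\tAC,\tAC),\\
\gamma_i(\tCA,\tA)&\approx\gamma_i(\tC,\tA),&\gamma_i(\tCA,\tAC)&\approx\gamma_i(\tC,\tAC).
\end{align*}
Moreover, $\alpha_i+\alpha_j=1$ in every state in which one of the two agents ranks $a_g$ first. The left column shows that, up to an error of $3\varepsilon'$,
\[
\gamma_i(\tAC,\tA)=\gamma_i(\tC,\tA)+\alpha_i(\tCA,\tA)-\alpha_i(\tA,\tA).
\]
The right column shows that, up to an error of $3\varepsilon'$,
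\[
\alpha_i(\tCA,\tA)=\alpha_i(\tAC,\tAC)+\gamma_i(\tAC,\tAC)-\gamma_i(\tC,\tAC).
\]
Substitute the second equation into the first, and add the corresponding equation for agent~$j$. The remaining terms in $\alpha$ cancel, because $\alpha(\tAC,\tAC)=\alpha(\tA,\tA)=1$. Furthermore, an agent of type $\tA$ never receives $c$, and neither does an agent of type $\tAC$ whose partner has type $\tC$, since she is the only one to accept~$a_g$. We obtain $|\sum_s\nu_g(s)\gamma(s)|\leq12\varepsilon'$, where now
\[
\nu_g(s)=\begin{cases}
1&\text{if }s\in\{(\tAC,\tA),(\tA,\tAC),(\tC,\tAC),(\tAC,\tC)\},\\
-1&\text{if }s\in\{(\tC,\tA),(\tA,\tC),(\tAC,\tAC)\},\\
0&\text{otherwise.}
\end{cases}
\]
These values sum to $1$, and their absolute values sum to~$7$. Multiplying over the $k$ pairs as in Section~\ref{subsec:many} gives
\[
\Bigl|\sum_{\mathbf{s}}\nu(\mathbf{s})\bigl(1-w^\psi(I(\mathbf{s}))\bigr)\Bigr|\leq k\cdot7^{k-1}\cdot12\varepsilon'.
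\]
We claim that $w^\psi(I(\mathbf{s}))=0$ whenever $\nu(\mathbf{s})\neq0$. This is clear if some pair is in a safe state. Otherwise, $I(\mathbf{s})$ is one of the instances $I_S$ in the proof of Theorem~\ref{th:half}. There, a non-wasteful matching that leaves $c$ unassigned assigns exactly $k=p^+(I_S)-k$ agents, and $\psi$ never draws such a matching. The left-hand side of the inequality thus equals $\sum_{\mathbf{s}}\nu(\mathbf{s})=1$, which completes the proof.

\section{Proof of Proposition~\ref{prop:upper}}
\label{app:upper}
Implement RSD by giving the agents independent uniform arrival times, and let $Y$ be the number of assigned agents. Compare the runs of a serial dictatorship with and without a given agent. After her turn, the run without her has the same remaining capacities, except for at most one additional seat. This stays true after each later turn. Either the next agent makes the same choice in both runs, or she takes the additional seat in one run and at most one other seat in the other run. Removing an agent therefore lowers $Y$ by zero or one, and changing her arrival time changes $Y$ by at most one.

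For a function of $|N|$ independent variables that changes by at most one when a single variable changes, the inequality of \cite{mcdiarmid1989} bounds the probability of falling $\eta$ or more below the mean by $\exp(-2\eta^2/|N|)$. Put $y=\mathbb{E}[Y]-\eta$, and call a matching \textit{small} if it assigns fewer than $y$ agents. The probability $\rho$ that RSD draws a small matching is then at most~$\delta$. By Proposition~\ref{prop:known}(ii), $y\geq(1-1/e)\,p^+(I)-\eta$.

For~(i), condition the RSD lottery on the matching not being small. In every instance, this changes each probability by at most~$\delta$. Since RSD is strategy-proof, the new mechanism is $2\delta$-strategy-proof.

For~(ii), keep the RSD lottery if $\rho=0$. Otherwise, set aside all the weight on small matchings, together with a total weight of $\min\{\rho|N|/\eta,\,1-\rho\}$ that is taken proportionally from the other matchings. We claim that the part set aside assigns at least $y$ agents on average. If it is the whole lottery, this is clear. If not, note that a small matching falls short of $y$ by at most $|N|$, whereas the other matchings exceed $y$ by at least $\eta$ on average. The total surplus is then at least $\eta\cdot\rho|N|/\eta-\rho|N|=0$, as claimed.

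By Proposition~\ref{prop:known}(i), the part set aside can be decomposed anew into matchings that each assign at least $\lfloor y\rfloor$ agents. The assignment probabilities remain those of RSD, so the mechanism is strategy-proof. Only the new matchings can fail to be ex-post efficient, and their total weight is at most $(1+|N|/\eta)\delta$.

\end{document}
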